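\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{typearea}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Qbar}{{\overline{\mathbb{Q}}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sD}{\mathscr{D}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[From relative Bogomolov to uniform Mordell--Lang]
{A direct proof that the Relative Bogomolov Conjecture implies
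uniform Mordell--Lang for curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G30, 11G50, 14G05, 14G25}

\begin{abstract}
Dimitrov, Gao and Habegger deduced Mazur's uniform version of the
Mordell--Lang conjecture for curves from the relative Bogomolov conjecture.
We give a short proof of their theorem from Vojta's inequality and textbook
results. The main point is that the required non-degeneracy, originally
obtained from the mixed Ax--Schanuel theorem, follows by taking one
antiholomorphic derivative.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $F$ is a field of characteristic $0$, and smooth curves are
understood to be projective and geometrically irreducible. Mazur
\cite[p.~234]{Mazur} asked whether the following bound holds.

\begin{conjecture}\label{ConjMazur}
For each $g\ge2$ there is a constant $c(g)\ge1$ such that
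\[
\#\bigl((C(F)-P_0)\cap\Gamma\bigr)\le c(g)^{1+\rk(\Gamma)}
\]
for all $F$, all smooth curves $C/F$ of genus $g$, all $P_0\in C(F)$ and all
subgroups $\Gamma\subseteq\Jac(C)(F)$ of finite rank.
\end{conjecture}

Dimitrov, Gao and Habegger proved this for curves over $\Qbar$ of large
modular height \cite{DGH}. In \cite{DGHBog} they derived the general case
from the relative Bogomolov conjecture. Both papers depend on Gao's theorem
on the rank of the Betti map \cite{Gao}, and through it on the mixed
Ax--Schanuel theorem and o-minimality.

Conjecture~\ref{ConjMazur} is now known unconditionally. K\"uhne \cite{Kuehne}
completed the approach just described with an equidistribution theorem in
families. Yuan \cite{YuanBig} gave a proof by adelic line bundles and the
positivity of Zhang's admissible canonical bundle. Yu, Yuan and Zhou
\cite{YYZ} obtained explicit constants from Arakelov theory and estimates on
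hyperbolic surfaces. Lin, Lu and Yap \cite{LLY} reproved the underlying
height gap through a Bogomolov theorem over globally valued fields.

The purpose of this note is to prove the theorem of \cite{DGHBog} with none
of this machinery.

\subsection{The Relative Bogomolov Conjecture}

Consider an abelian scheme $\cA$ of positive relative dimension over a
regular, irreducible, quasi-projective variety $S$, with a symmetric and
relatively ample line bundle $\cL$, all over $\Qbar$. Write $\hat h_\cL$ for
the fiberwise N\'eron--Tate height and $\overline\eta$ for a geometric
generic point of $S$.

\begin{conjecture}[{\cite[Conjecture~1.2]{DGHBog}}]\label{ConjRelBog}
Let $Y\subseteq\cA$ be an irreducible subvariety over $\Qbar$ dominating $S$,
with $\codim_\cA Y>\dim S$. Suppose that $Y_{\overline\eta}$ is irreducible
and lies in no proper algebraic subgroup of $\cA_{\overline\eta}$. Then for
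some $\epsilon>0$ the points $y\in Y(\Qbar)$ with $\hat h_\cL(y)\le\epsilon$
are not Zariski dense in $Y$.
\end{conjecture}

\subsection{Main result}

We reprove \cite[Theorem~1.3]{DGHBog}.

\begin{theorem}\label{MainThm}
Conjecture~\ref{ConjRelBog} implies Conjecture~\ref{ConjMazur}.
\end{theorem}

Besides standard facts on heights, Jacobians and moduli of curves, we quote
two results: Vojta's inequality, in the form due to R\'emond, and Siu's
criterion for bigness. The original proof needs both as well. We keep its
strategy, which leads from the non-degeneracy of the Faltings--Zhang map to
a height inequality, then to a gap principle, and ends with ball packing.
All these steps are proved in full below, with the following
simplifications.

\begin{enumerate}
\item[(i)] Non-degeneracy (Lemma~\ref{LemBetti}) becomes a local
computation. The statement is a special case of Gao's results \cite{Gao};
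its proof is the main contribution of this note. The link between the rank
of the Betti map and the derivative of the period matrix was studied
earlier, for sections, by Andr\'e, Corvaja and Zannier \cite{ACZ}.

\item[(ii)] The height inequality (Lemma~\ref{LemHeight}) is a variant of
\cite[Theorem~1.6]{DGH}; see also \cite{YZ}. As in \cite{Habegger,DGH}, we
apply Siu's criterion on the graph of a multiplication map. The volume
estimate comes from the chain rule, so the Betti form is not needed.

\item[(iii)] We state the gap principle (Proposition~\ref{PropGap}) for
arbitrary sets of points instead of balls with a given center. This removes
the exceptional sets of \cite{DGH,DGHBog}. The gap also grows with the
height of the points, which makes Mumford's inequality unnecessary. This
last refinement and its use are due to Yuan \cite{YuanBig,YuanVojta}; see
also \cite{HLY}. Here it follows at once from (ii).

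\item[(iv)] To pass from $\Qbar$ to $F$ we specialize finitely many points
and keep them distinct. This routine argument replaces the appeal to
Masser's specialization theorem.
\end{enumerate}

Steps (i)--(iii) occupy \S\ref{SecQbar}, and step (iv) is
\S\ref{SecSpec}. Conjecture~\ref{ConjRelBog} enters only in
Proposition~\ref{PropGap}.

\section{Proof of the main result over $\Qbar$}\label{SecQbar}

Fix $g\ge2$ and regard $\Qbar$ as a subfield of $\CC$. If $\Sigma$ is a
finite set of points on a smooth curve, let $\rho(\Sigma)$ be the rank of the
subgroup of the Jacobian generated by the differences $Q-P$ with
$P,Q\in\Sigma$.

\begin{theorem}\label{ThmQbar}
Assume Conjecture~\ref{ConjRelBog}. There is $c=c(g)\ge1$ such that
\begin{equation}\label{EqGoal}
\#\Sigma\le c^{1+\rho(\Sigma)}
\end{equation}
for every smooth curve $C/\Qbar$ of genus $g$ and every finite set
$\Sigma\subseteq C(\Qbar)$.
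\end{theorem}

\subsection{Basic setup}

Let $\mathbb{M}_g$ be the fine moduli space over $\Qbar$ of smooth curves of
genus $g$ with level-$3$-structure. It has dimension $3g-3$, and every smooth
curve of genus $g$ over $\Qbar$ is a fiber of its universal curve. By
Torelli's theorem, a principally polarized complex abelian variety is the
Jacobian of only finitely many fibers. See \cite[\S1]{OS} for these facts.

By Noetherian induction it is enough to fix an irreducible closed subvariety
$Z\subseteq\mathbb{M}_g$ and to prove \eqref{EqGoal}, with $c$ depending on
$Z$, for the fibers above some dense open subset of $Z$. A smooth surjective
morphism has sections \'etale locally. So there is an \'etale morphism
$S\to Z$, with $S$ smooth, irreducible and affine, such that the pullback
$\cC\to S$ of the universal curve has a section. We use the section to embed
$\cC$ in its relative Jacobian $\cJ$. As \'etale morphisms are open, it
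suffices to prove \eqref{EqGoal} for the curves $\cC_s$ with $s\in S(\Qbar)$,
and we may shrink $S$ finitely many times. From now on, constants may depend
on this family but never on $s$.

Let $h$ denote the absolute logarithmic Weil height on any projective space.
Fix an immersion $S\subseteq\PP^{m'}$ and put $H(s)=1+h(s)$. The values at
$s$ of finitely many given regular functions on $S$ have height $O(H(s))$.

The fourth power of a symmetric ample line bundle gives a projectively normal
embedding of the generic fiber of $\cJ$. After shrinking $S$ we have
\[
\cC\subseteq\cJ\subseteq S\times\PP^m,
\]
where $\cL=\mathcal{O}(1)|_\cJ$ is symmetric, each $\cJ_s$ is projectively
normal, and duplication is given by quartic forms over $\mathcal{O}(S)$
without common zero on $\cJ$. The degree of $\cC_s$ is independent of $s$.
Write $\hat h=\hat h_\cL$. The quartic forms and the Nullstellensatz over
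$\mathcal{O}(S)$ give $|h(2P)-4h(P)|=O(H(s))$ on $\cJ_s(\Qbar)$. Telescoping
yields the Silverman--Tate estimate \cite{Silverman}: for some $c_0\ge1$,
\begin{equation}\label{EqST}
|\hat h(P)-h(P)|\le c_0H(s)\qquad\text{for all }P\in\cJ_s(\Qbar).
\end{equation}

We quote Vojta's inequality from R\'emond
\cite[Th\'eor\`eme~1.2]{Remond}; the case of curves is restated in
\cite[Theorem~2.1]{DGHPencil}.

\begin{theorem}[Vojta, R\'emond]\label{ThmVojta}
Let $A\subseteq\PP^m$ be an abelian variety over $\Qbar$, embedded
projectively normally by a symmetric line bundle, with N\'eron--Tate pairing
$\langle\cdot,\cdot\rangle$ and $|P|=\hat h(P)^{1/2}$. Let $C\subseteq A$ be
an irreducible curve that is not a translate of an abelian subvariety. Let
$h_0\ge1$ be an upper bound for the height of $C$, for the height of the
bihomogeneous addition formulae of $A$, and for $|\hat h-h|$ on $A(\Qbar)$.
There is $\kappa_0\ge1$, depending only on $m$ and $\deg C$, such that no
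$P,Q\in C(\Qbar)$ satisfy
\[
|P|^2>\kappa_0h_0,\qquad |Q|\ge\kappa_0|P|,\qquad
\langle P,Q\rangle\ge(1-1/\kappa_0)|P||Q|.
\]
\end{theorem}

Shrink $S$ so that the Chow form of the generic fiber of $\cC$ and the
addition formulae of the generic fiber of $\cJ$ specialize to those of every
fiber. By this and \eqref{EqST}, Theorem~\ref{ThmVojta} applies to
$\cC_s\subseteq\cJ_s$ with $h_0=O(H(s))$. We therefore equip
$\cJ_s(\Qbar)\otimes\RR$ with the rescaled Euclidean norm
\[
\|P\|=\bigl(\hat h(P)/H(s)\bigr)^{1/2}.
\]
Then there is a constant $\kappa\ge1$ such that, for $P,Q\in\cC_s(\Qbar)$,
\begin{equation}\label{EqVojta}
\|P\|>\kappa\ \text{ and }\ \|Q\|\ge\kappa\|P\|
\quad\Longrightarrow\quad
\left\|\frac{P}{\|P\|}-\frac{Q}{\|Q\|}\right\|>\frac1\kappa.
\end{equation}

Finally, put $M=3g$ and let $X=\cC^{M+1}$ be the fibered power over $S$. It
is smooth and irreducible, of dimension $d=\dim S+M+1$. We write its points
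as $x=(s;P_0,\dots,P_M)$. The Faltings--Zhang map is the $S$-morphism
\[
\sD\colon X\to\cJ^M,\qquad x\mapsto(P_1-P_0,\dots,P_M-P_0).
\]

\subsection{Non-degeneracy}

Over a small ball $\Delta\subseteq S(\CC)$ choose a symplectic basis of the
first homology of the curves $\cC_s$. Let $\omega$ be the column vector of
normalized holomorphic differentials and $\tau(s)$ the period matrix. Both
depend holomorphically on $s$, and
$\cJ_s(\CC)=\CC^g/(\ZZ^g+\tau(s)\ZZ^g)$. The \emph{Betti coordinates} of the
point $a+\tau(s)b$, with $a,b\in\RR^g$, are $(a,b)\bmod\ZZ^{2g}$. They define
a diffeomorphism
\[
\cJ^M|_\Delta\cong\Delta\times\TT,\qquad\TT=(\RR/\ZZ)^{2gM},
\]
that respects the group law on each fiber. Let
$\beta\colon X|_\Delta\to\TT$ be $\sD$ followed by the projection to $\TT$.

\begin{lemma}\label{LemBetti}
The differential of $\beta$ is injective at some point.
\end{lemma}

\begin{proof}
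By Torelli's theorem $\tau$ has finite fibers, so its differential is
injective at some $s_0\in\Delta$. Choose holomorphic coordinates $(s,t)$ on
an open subset of $\cC(\CC)$, with $s$ near $s_0$ and $|t|<1$, and set
\[
z(s,t)=\int_{(s,0)}^{(s,t)}\omega\in\CC^g,\qquad
w(t)=\frac{\partial z}{\partial t}(s_0,t)=\sum_{j\ge0}w_jt^j.
\]
The entries of $\omega$ have no common zero, so $w(t)\ne0$ for all $t$. They
are linearly independent, so the vectors $w_j$ span $\CC^g$. As $g\ge2$, it
follows that for $y\in\CC^g$,
\begin{equation}\label{EqWedge}
y\wedge w_j=0\text{ for all }j\quad\Longrightarrow\quad y=0.
\end{equation}

For $v\in T_{s_0}S$ let $\partial_v$ be the derivative in the direction $v$
at $s_0$. For each $t$ define a $\CC$-linear map
$E_t\colon T_{s_0}S\times\CC\to\CC^g$ by
\[
E_t(v,u)=\partial_vz(s_0,t)-u\,w_0-B_v\im z(s_0,t),\qquad
B_v=(\partial_v\tau)(\im\tau(s_0))^{-1}.
\]
Let $K_t$ be the subspace of those $(v,u)$ with $E_t(v,u)\wedge w(t)=0$.

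We claim that $\bigcap_tK_t=0$. Suppose $E_t(v,u)\wedge w(t)=0$ for all $t$.
Everything in this identity is holomorphic in $t$ except $\im z(s_0,t)$.
Applying $\partial/\partial\bar t$ therefore gives
\[
\bigl(B_v\overline{w(t)}\bigr)\wedge w(t)=0.
\]
The coefficient of $\bar t^{\,i}t^j$ is $(B_v\overline{w_i})\wedge w_j$. So
\eqref{EqWedge} gives $B_v\overline{w_i}=0$ for all $i$, that is, $B_v=0$.
Hence $\partial_v\tau=0$, and $v=0$ by the choice of $s_0$. The identity now
reads $u\,w_0\wedge w(t)=0$, and \eqref{EqWedge} gives $u=0$. This proves the
claim.

Since $\dim S+1\le M$, there are $t_1,\dots,t_M$ with
$K_{t_1}\cap\dots\cap K_{t_M}=0$. Consider the point of $X(\CC)$ with
coordinates $(s_0;0,t_1,\dots,t_M)$. At a nearby point
$(s;t_0',\dots,t_M')$ the components $(a_i,b_i)$ of $\beta$ are given by
\[
z(s,t_i')-z(s,t_0')=a_i+\tau(s)b_i\qquad(1\le i\le M),
\]
and at the point itself $b_i=(\im\tau(s_0))^{-1}\im z(s_0,t_i)$. Let
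$(v;u_0,\dots,u_M)$ be a tangent vector there in the kernel of
$\mathrm{d}\beta$. Differentiating along it, and using $z(s,0)=0$, we get
\[
E_{t_i}(v,u_0)=-u_i\,w(t_i)\qquad(1\le i\le M).
\]
Thus $(v,u_0)$ lies in every $K_{t_i}$ and so vanishes. Then $u_iw(t_i)=0$,
whence $u_i=0$ for all $i$.
\end{proof}

\subsection{A height inequality}

Consider $X\subseteq\PP^{m'}\times(\PP^m)^{M+1}$ as a locally closed subset
of a projective space $\PP^k$ by the Segre embedding. For $x\in X(\Qbar)$ we
compare
\[
h(x)=h(s)+\sum_{i=0}^Mh(P_i)\qquad\text{with}\qquad
q(x):=\sum_{i=1}^M\hat h(P_i-P_0).
\]
We use Siu's criterion \cite[Theorem~2.2.15]{Laz}: if $L$ and $L'$ are nef
$\mathbb{Q}$-line bundles on a projective variety of dimension $d$ and
$(L^d)>d\,(L^{d-1}\cdot L')$, then $L-L'$ is big.

\begin{lemma}\label{LemHeight}
There are constants $\gamma>0$, $\gamma'\ge0$ and a Zariski open dense subset
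$U\subseteq X$ such that $q(x)\ge\gamma h(x)-\gamma'$ for all
$x\in U(\Qbar)$.
\end{lemma}

\begin{proof}
Let $n$ be a power of $2$. The positive constants $c_1,\dots,c_4$ below are
independent of $n$. Let $\phi_n\colon X\to\PP^l$ be $[n]\circ\sD$ followed by
the projection to $(\PP^m)^M$ and the Segre embedding. By \eqref{EqST},
\begin{equation}\label{EqUpper}
h(\phi_n(x))\le n^2q(x)+Mc_0(1+h(x)).
\end{equation}
Let $X_n\subseteq\PP^k\times\PP^l$ be the Zariski closure of the graph of
$\phi_n$. Let $L_1$ and $L_2$ be the pullbacks to $X_n$ of $\mathcal{O}(1)$
from the two factors. They are nef.

\emph{Upper bound for $(L_2^{d-1}\cdot L_1)$.} After clearing denominators,
duplication on the generic fiber of $\cJ$ is given by forms of some bidegree
$(e,4)$ on $\PP^{m'}\times\PP^m$ with no common zero on that fiber. So if
$x\mapsto n(P_i-P_0)$ is given generically by forms of degree $D_n$ on
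$\PP^k$, we may take $D_{2n}=4D_n+e$. Hence $\phi_n$ is given generically by
forms $G_0,\dots,G_l$ of a degree $D\le c_1n^2$. If $y_0,\dots,y_l$ are the
coordinates on $\PP^l$, the quotients $G_j/y_j$ glue to a nonzero section of
$DL_1-L_2$ on $X_n$. Therefore
$((DL_1-L_2)\cdot L_1^i\cdot L_2^{d-1-i})\ge0$ for $1\le i\le d-1$, and
\begin{equation}\label{EqMixed}
(L_2^{d-1}\cdot L_1)\le D^{d-1}(L_1^d)\le(c_1n^2)^{d-1}\deg\overline X,
\end{equation}
where $\overline X$ is the closure of $X$ in $\PP^k$.

\emph{Lower bound for $(L_2^d)$.} Over $\Delta$ we have
$\phi_n(x)=\psi(s,n\beta(x))$. Here
$\psi\colon\Delta\times\TT\to\PP^l(\CC)$ is a $C^\infty$ map, independent of
$n$, that embeds each $\{s\}\times\TT$. By the chain rule,
\[
\mathrm{d}\phi_n=\mathrm{d}_\Delta\psi\circ\mathrm{d}s
+n\,\mathrm{d}_\TT\psi\circ\mathrm{d}\beta.
\]
By Lemma~\ref{LemBetti}, $\mathrm{d}\beta$ is injective throughout some
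closed ball $\Omega\subseteq X|_\Delta$. As $\Omega$ and $\TT$ are compact,
$\mathrm{d}\phi_n$ multiplies the length of every tangent vector on $\Omega$
by at least $c_2n-c_3$. Here $\Omega$ carries a fixed metric and $\PP^l(\CC)$
that of the Fubini--Study form $\alpha$. Since $\phi_n^*\alpha$ is
semipositive, for large $n$ we obtain
\begin{equation}\label{EqVolume}
(L_2^d)=\int_{X(\CC)}(\phi_n^*\alpha)^d
\ge\int_\Omega(\phi_n^*\alpha)^d\ge c_4n^{2d}.
\end{equation}

Choose a rational $\gamma>0$ with $2\gamma d\,c_1^{d-1}\deg\overline X<c_4$.
Then fix $n$ so large that \eqref{EqVolume} holds and $\gamma n^2\ge Mc_0$.
By \eqref{EqMixed}, \eqref{EqVolume} and Siu's criterion, a positive multiple
of $L_2-2\gamma n^2L_1$ has a nonzero section. Outside its zero locus,
\[
h(\phi_n(x))\ge2\gamma n^2h(x)-O(1).
\]
Combine this with \eqref{EqUpper} and divide by $n^2$.
\end{proof}

\subsection{The N\'eron--Tate distance between points on curves}

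\begin{proposition}\label{PropGap}
Assume Conjecture~\ref{ConjRelBog}. After shrinking $S$, there are constants
$N\ge1$ and $\delta>0$ such that, for all $s\in S(\Qbar)$, every set
$\Sigma\subseteq\cC_s(\Qbar)$ with more than $N$ elements contains points
$P,Q$ with
\[
\|Q-P\|>\delta\max\{1,\|P\|\}.
\]
\end{proposition}

\begin{proof}
The image $Y=\sD(X)$ is an irreducible closed subvariety of $\cJ^M$ that
dominates $S$. Its geometric generic fiber is the image of
$\cC_{\overline\eta}^{M+1}$, hence irreducible. This fiber contains
$(\cC_{\overline\eta}-P)^M$ for any point $P$ of $\cC_{\overline\eta}$, so it
generates $\cJ_{\overline\eta}^M$. Moreover
\[
\codim_{\cJ^M}Y\ge gM-(M+1)\ge M-1>3g-3\ge\dim S.
\]
Apply Conjecture~\ref{ConjRelBog} to $Y$ and $\cL^{\boxtimes M}$. After
shrinking the set $U$ of Lemma~\ref{LemHeight}, we get $\epsilon>0$ with
$q(x)>\epsilon$ on $U(\Qbar)$. Hence
\[
\gamma(1+h(x))\le q(x)+\gamma+\gamma'
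\le\Bigl(1+\frac{\gamma+\gamma'}{\epsilon}\Bigr)q(x)
\qquad\text{for }x\in U(\Qbar).
\]
By \eqref{EqST} we also have $\max\{H(s),\hat h(P_0)\}\le c_0(1+h(x))$.
Dividing by $H(s)$, we find $\delta>0$ such that
\begin{equation}\label{EqGap}
\max_{1\le i\le M}\|P_i-P_0\|>\delta\max\{1,\|P_0\|\}
\qquad\text{for }x\in U(\Qbar).
\end{equation}

It remains to make $\Sigma^{M+1}$ meet $U$. Choose a form $G$ of positive
degree on $\PP^k$ that vanishes on $X\setminus U$ but not on all of $X$.
Shrink $S$ so that $G$ vanishes identically on no fiber $\cC_s^{M+1}$, and
put $N=\deg G\cdot\deg\cC_s$. When $s$ and all but one of the $P_i$ are
fixed, $G$ is a form of degree $\deg G$ in the remaining point. By B\'ezout's
theorem it vanishes on all of $\cC_s$ or at no more than $N$ of its points.
So if $\#\Sigma>N$ and $G$ vanished on $\Sigma^{M+1}$, we could replace the
factors $\Sigma$ by $\cC_s$ one at a time, and $G$ would vanish on
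$\cC_s^{M+1}$. Thus $\Sigma^{M+1}$ meets $U$, and \eqref{EqGap} provides $P$
and $Q$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{ThmQbar}}

Let $s\in S(\Qbar)$ and let $\Sigma\subseteq\cC_s(\Qbar)$ be finite. Its
image spans a subspace of $\cJ_s(\Qbar)\otimes\RR$ of dimension
$r\le1+\rho(\Sigma)$. In this space a ball of radius $R$ is covered by at
most $(1+4R/\lambda)^r$ sets of diameter at most $\lambda$: take a maximal
$\lambda/2$-separated subset of the ball and compare volumes.

For $R\ge1$ put
\[
\Sigma_R=\bigl\{P\in\Sigma: R\le\max\{1,\|P\|\}\le\kappa R\bigr\}.
\]
By Proposition~\ref{PropGap}, at most $N$ points of $\Sigma_R$ map into any
set of diameter at most $\delta R$. Covering the ball of radius $\kappa R$ by
such sets gives
\[
\#\Sigma_R\le N(1+4\kappa/\delta)^r.
\]

The points of $\Sigma\setminus\Sigma_1$ have norm greater than $\kappa$.
Divide them into at most $(1+4\kappa)^r$ classes, in each of which the unit
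vectors $P/\|P\|$ are at most $1/\kappa$ apart. If $R$ is the least norm in a
class, then \eqref{EqVojta} shows that the class lies in $\Sigma_R$.
Therefore
\[
\#\Sigma\le\bigl(1+(1+4\kappa)^r\bigr)\,N(1+4\kappa/\delta)^r.
\]
This gives \eqref{EqGoal} for the fibers of $\cC\to S$, with
$c=2N(1+4\kappa)(1+4\kappa/\delta)$, and completes the Noetherian induction.
\qed

\section{From $\Qbar$ to any field of characteristic $0$}\label{SecSpec}

\begin{proof}[Proof of Theorem~\ref{MainThm}]
Take $C$, $P_0$ and $\Gamma$ as in Conjecture~\ref{ConjMazur}. Enlarging $F$,
we may assume $\Qbar\subseteq F$. It is enough to bound the cardinality of
each finite set $\Sigma\subseteq C(F)$ with $\Sigma-P_0\subseteq\Gamma$.

There is a finitely generated $\Qbar$-subalgebra $R\subseteq F$ over which
$C$ has a model $\cC$ that is a family of smooth curves of genus $g$, and
over which the points of $\Sigma$ extend to sections. After inverting a
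nonzero element of $R$, these sections are pairwise disjoint. Their
differences generate a subgroup $\Lambda$ of $\Jac(\cC/R)(R)$. The map
$\Jac(\cC/R)(R)\to\Jac(C)(F)$ is injective and sends $\Lambda$ into $\Gamma$,
so $\rk(\Lambda)\le\rk(\Gamma)$.

Reduce modulo any maximal ideal of $R$. We obtain a smooth curve of genus $g$
over $\Qbar$ and a set $\Sigma'$ of $\#\Sigma$ distinct points on it. Their
differences generate a quotient of $\Lambda$. By Theorem~\ref{ThmQbar},
\[
\#\Sigma=\#\Sigma'\le c(g)^{1+\rho(\Sigma')}\le c(g)^{1+\rk(\Gamma)}.
\qedhere
\]
\end{proof}

\begin{thebibliography}{DGH21b}

\bibitem[ACZ20]{ACZ}
Y.~Andr\'e, P.~Corvaja and U.~Zannier,
\emph{The Betti map associated to a section of an abelian scheme},
with an appendix by Z.~Gao, Invent. Math. \textbf{222} (2020), 161--202.

\bibitem[DGH21a]{DGHPencil}
V.~Dimitrov, Z.~Gao and P.~Habegger,
\emph{Uniform bound for the number of rational points on a pencil of curves},
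Int. Math. Res. Not. (2021), 1138--1159; arXiv:1904.07268.

\bibitem[DGH21b]{DGH}
V.~Dimitrov, Z.~Gao and P.~Habegger,
\emph{Uniformity in Mordell--Lang for curves},
Ann. of Math. (2) \textbf{194} (2021), 237--298.

\bibitem[DGH22]{DGHBog}
V.~Dimitrov, Z.~Gao and P.~Habegger,
\emph{A consequence of the relative Bogomolov conjecture},
J. Number Theory \textbf{230} (2022), 146--160; arXiv:2009.08505.

\bibitem[Gao20]{Gao}
Z.~Gao, \emph{Generic rank of Betti map and unlikely intersections},
Compos. Math. \textbf{156} (2020), 2469--2509.

\bibitem[Hab13]{Habegger}
P.~Habegger, \emph{Special points on fibered powers of elliptic surfaces},
J. Reine Angew. Math. \textbf{685} (2013), 143--179.

\bibitem[HLY26]{HLY}
Z.~Han, W.~Luo and J.~Yu,
\emph{Uniform Mordell--Lang conjecture for semiabelian varieties},
arXiv:2609.17233.

\bibitem[K\"uh21]{Kuehne}
L.~K\"uhne,
\emph{Equidistribution in families of abelian varieties and uniformity},
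arXiv:2101.10272.

\bibitem[Laz04]{Laz}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[LLY26]{LLY}
A.~Lin, F.~Lu and J.~W.~Yap,
\emph{Uniform height gaps in arbitrary characteristics}, arXiv:2610.11905.

\bibitem[Maz86]{Mazur}
B.~Mazur, \emph{Arithmetic on curves},
Bull. Amer. Math. Soc. \textbf{14} (1986), 207--259.

\bibitem[OS80]{OS}
F.~Oort and J.~Steenbrink,
\emph{The local Torelli problem for algebraic curves},
Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers 1979,
Sijthoff \& Noordhoff, 1980, 157--204.

\bibitem[R\'em00]{Remond}
G.~R\'emond, \emph{In\'egalit\'e de Vojta en dimension sup\'erieure},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{29} (2000), 101--151.

\bibitem[Sil83]{Silverman}
J.~H.~Silverman,
\emph{Heights and the specialization map for families of abelian varieties},
J. Reine Angew. Math. \textbf{342} (1983), 197--211.

\bibitem[Yua21]{YuanBig}
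X.~Yuan, \emph{Arithmetic bigness and a uniform Bogomolov-type result},
arXiv:2108.05625.

\bibitem[Yua25]{YuanVojta}
X.~Yuan, \emph{On Vojta's proof of the Mordell conjecture}, preprint, 2025.

\bibitem[YYZ26]{YYZ}
J.~Yu, X.~Yuan and S.~Zhou,
\emph{Quantitativity on the number of rational points in the Mordell
conjecture}, arXiv:2602.01820.

\bibitem[YZ21]{YZ}
X.~Yuan and S.~Zhang,
\emph{Adelic line bundles on quasi-projective varieties}, arXiv:2105.13587.

\end{thebibliography}
\end{document}
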